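# One ℓ¹-homology class detects covering maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbez characterized the coverings among nonzero degree maps of aspherical 3-manifolds by two norms: the simplicial volume and the norm of a two-dimensional ℓ¹-homology class. We show that the norm of a single two-dimensional class suffices. Unless the domain is a circle bundle or has virtually solvable fundamental group, no hypothesis on the degree is needed. For hyperbolic 3-manifolds the class can be carried by one punctured torus, and every map that is not homotopic to a covering sends it to zero. The method also applies in all dimensions and to all countable acylindrically hyperbolic groups.

## 1. Introduction

Manifolds are connected, coefficients are real, and we use geometrization freely. We write ‖·‖ for the seminorm on ℓ¹-homology and call it the norm. Continuous maps and group homomorphisms do not increase it.

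### Known results

Let f: M → N be a map of nonzero degree between closed orientable aspherical 3-manifolds. If both are hyperbolic, Gromov and Thurston proved that f is homotopic to a covering exactly when it preserves the norm of the fundamental class [M] (see [T, Chapter 6]). Soma [S] extended this to the hyperbolic pieces of Haken manifolds.

The norm of [M] does not see the Seifert pieces. Derbez [D1, Theorem 1.1] therefore built a class $[M]^{\mathcal T}\in H_2^{\ell^1}(M)$ from horizontal surfaces in those pieces. His criterion, for M not an $\widetilde{SL}_2$-manifold, is that f preserve the norms of both [M] and $[M]^{\mathcal T}$. The published version [D2] is formulated for all aspherical M. It still uses both norms and assumes nonzero degree. To my knowledge it is the best criterion of this kind.

Other criteria compare volumes of base orbifolds together with simplicial volumes [D3], or compare ranks or Heegaard genera in towers of finite covers [BoF]. The latter detect homeomorphisms among π₁-surjective maps.

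### New results

**Theorem A.** *Let M be a closed orientable aspherical 3-manifold whose fundamental group is not virtually solvable. There is a class $\alpha_M\in H_2^{\ell^1}(M)$ of norm 1 with the following properties. Let f: M → N be any map to any closed orientable irreducible 3-manifold.*

1. *If M is not a circle bundle over a surface, then f is homotopic to a covering if and only if $\|f_*\alpha_M\|=1$.*
2. *If M is a circle bundle, then f is homotopic to a covering if and only if $\|f_*\alpha_M\|=1$ and deg f ≠ 0.*

*Moreover, if M is not Seifert fibered, every map from M to an arbitrary topological space that preserves the norm of $\alpha_M$ is π₁-injective.*

For hyperbolic manifolds we obtain an all-or-nothing criterion. Two elements a, b ∈ π₁M determine a map of a once-punctured torus to M, and hence a class $\tau(a,b)\in H_2^{\ell^1}(M)$, defined in §3.

**Theorem B.** *Let M be a closed orientable hyperbolic 3-manifold. There are a, b ∈ π₁M such that the following holds for every map f from M to a closed orientable irreducible 3-manifold. If f is homotopic to a covering, then $\|f_*\tau(a,b)\|=\|\tau(a,b)\|=2$. Otherwise $f_*\tau(a,b)=0$.*

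The underlying statement concerns groups.

**Theorem C.** *Let G be a countable acylindrically hyperbolic group.*

1. *There is $\alpha\in H_2^{\ell^1}(G)$ of norm 1 such that $\|f_*\alpha\|<1$ for every homomorphism f: G → H with infinite kernel.*
2. *Suppose G is word-hyperbolic and has no nontrivial finite normal subgroup, and let d ≥ 1. Then α can be chosen so that, in addition, $\|f_*\alpha\|=1$ for every injective f whose image has index at most d.*

**Corollary D.** *Let M be a closed oriented aspherical n-manifold, n ≥ 2. Let f: M → N range over maps to closed oriented aspherical n-manifolds.*

1. *If π₁M is acylindrically hyperbolic, there is $\alpha\in H_2^{\ell^1}(M)$ such that a degree one map f is a homotopy equivalence if and only if it preserves the norm of α.*
2. *Suppose that M is negatively curved and locally symmetric, or that π₁M is word-hyperbolic and χ(M) ≠ 0. Then there is α such that a map f, of any degree, preserves the norm of α if and only if it lifts to a homotopy equivalence onto a finite cover of N.*

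### Comparison and sharpness

Compared with Derbez's criterion, Theorem A removes the simplicial volume condition, removes the degree condition wherever possible, and allows arbitrary targets in its last assertion. The class $\alpha_M$ is not Derbez's class. It depends on auxiliary choices in π₁M, but not on N or f.

A new class is necessary, since $[M]^{\mathcal T}=0$ for hyperbolic M. There is a second reason. Let σ be a free orientation-reversing involution of a closed orientable hyperbolic surface Σ, and let M = Σ×S¹. The free orientation-preserving involution $(x,z)\mapsto(\sigma x,\bar z)$ negates $[M]^{\mathcal T}=[\Sigma]$, so the resulting double covering kills this class. Thus the "only if" direction in [D1] needs an orientation hypothesis. Theorem A needs none.

The remaining hypotheses in Theorem A cannot be removed.

* Suppose M is a circle bundle over Σ. Compose the projection with a section of an orientable circle bundle over Σ that admits one. This degree zero map preserves the norm of every class, by Gromov's mapping theorem and its ℓ¹ version [L].
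* If π₁M is virtually solvable, all classes of positive degree have norm zero. Here every nonzero degree map to an aspherical N is homotopic to a covering, by a theorem of S. Wang (see [D1, §1]). So for such maps the criterion holds with $\alpha_M=0$.

### Method

The class is a weighted sum of punctured tori, chosen so that a map with an unwanted kernel kills one of them. We must show that their norms add *exactly*, both in M and in every manifold covered by M. For this we construct one quasimorphism that is extremal for all the tori at once.

The construction combines Rolli's bounded odd functions on free factors [R], the summation over cosets of Hull and Osin [HO], and the exact projections of Bestvina, Bromberg, Fujiwara and Sisto [BBFS]. General constructions such as [CF, HO] control the defect only up to constants. The new point is the sharp bound in Theorem 2.1.

## 2. A quasimorphism with sharp defect

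For a real function φ on a group, let
$$D(\varphi)=\sup_{a,b}|\varphi(a)+\varphi(b)-\varphi(ab)|.$$
If this defect is finite, φ is a quasimorphism, with homogenization $\bar\varphi(a)=\lim\varphi(a^n)/n$. We put $[a,b]=aba^{-1}b^{-1}$ and use the word
$$w(s,t)=[\,st^{-1},\;t^2s^{-1}t^{-1}\,]=s\,t\,s^{-2}\,t\,s\,t^{-2}.$$

**Definition.** A *line system* for a group A, with constant θ > 0, consists of:

* a set 𝐘 of oriented lines, each isometric to ℝ;
* an action of A on their disjoint union, taking lines to lines by orientation-preserving isometries;
* nonempty subsets $\pi_Y(X)\subset Y$ for X ≠ Y, with $a\pi_Y(X)=\pi_{aY}(aX)$.

With $d_Y(X,Z)=\operatorname{diam}(\pi_Y(X)\cup\pi_Y(Z))$, we require the axioms of [BBF] for distinct X, Y, Z:

* **(P0)** $\operatorname{diam}\pi_Y(X)\le\theta$.
* **(P1)** If $d_Y(X,Z)>\theta$, then $d_X(Y,Z)\le\theta$.
* **(P2)** For fixed X and Z, only finitely many Y have $d_Y(X,Z)>\theta$.

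The action need not be faithful.

**Theorem 2.1.** *Suppose t ∈ A preserves a line Y₀ of such a system and translates it by L > 44θ. Then there is φ: A → ℤ with D(φ) ≤ 3 such that*
$$\bar\varphi\big(w(gtg^{-1},t)\big)=6\qquad\text{for every }g\in A\text{ with }gY_0\ne Y_0 .$$

We use the following result [BBFS, Theorem 4.1 and Lemma 4.13]. There are nonempty equivariant subsets $\pi'_Y(X)$, contained in the θ-neighborhood of $\pi_Y(X)$, such that for distinct X, Y, Z,
$$\operatorname{diam}(\pi'_Y(X)\cup\pi'_Y(Z))>11\theta\ \Longrightarrow\ \pi'_Z(X)=\pi'_Z(Y).$$

Put K = 11θ, so that L > 4K. Let $p_Y(X)=\inf\pi'_Y(X)\in Y$. This point is equivariant because A preserves orientations. For Y ≠ X, Z, define the signed distance
$$\Delta_Y(X,Z)=p_Y(Z)-p_Y(X).$$
Then
$$|\Delta_Y(X,Z)|>K\ \Longrightarrow\ p_Z(X)=p_Z(Y).\tag{1}$$
By (P2), for fixed X and Z the inequality in (1) holds for only finitely many Y.

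Define an odd function ψ: ℝ → {−1, 0, 1} by
$$\psi(L)=\psi(-2L)=1,\qquad\psi(-L)=\psi(2L)=-1,$$
and ψ = 0 elsewhere. Set
$$\Phi(X,Z)=\sum_{Y\ne X,Z}\psi(\Delta_Y(X,Z)).$$
This sum is finite. The function Φ is A-invariant and antisymmetric.

**Lemma 2.2.** *If $|\Delta_Y(X,Z)|>2K$, then*
$$\Phi(X,Z)=\Phi(X,Y)+\psi(\Delta_Y(X,Z))+\Phi(Y,Z).$$

*Proof.* We compare the contributions of each line W to the two sides. The line W = Y accounts for the middle term. The line W = Z occurs only in Φ(X,Y), where it contributes zero by (1). The case W = X is symmetric.

For any other W, one of $|\Delta_Y(X,W)|$ and $|\Delta_Y(Z,W)|$ exceeds K. By (1), $p_W(Y)$ equals $p_W(X)$ or $p_W(Z)$. So W contributes equally to both sides. ∎

**Lemma 2.3.** *For all X₀, X₁, X₂,*
$$|\Phi(X_0,X_1)+\Phi(X_1,X_2)+\Phi(X_2,X_0)|\le3 .$$

*Proof.* Call the sum c. It is zero if two of the lines coincide, so assume they are distinct. If $\psi(\Delta_{X_i}(X_j,X_k))\neq0$ for some ordering of the indices, Lemma 2.2 gives |c| = 1.

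Otherwise $c=\sum c_Y$, summed over Y ∉ {X₀, X₁, X₂}, where
$$c_Y=\psi(\Delta_Y(X_0,X_1))+\psi(\Delta_Y(X_1,X_2))+\psi(\Delta_Y(X_2,X_0)).$$
Call Y *active* if $c_Y\ne0$. For an active Y, the three points $p_Y(X_i)$ are distinct, because ψ is odd. They have diameter at least L > 4K.

Since $|c_Y|\le3$, we may assume there are at least two active lines. We show that there are then at most three, and that each contributes at most 1 in absolute value.

Let Y and Z be distinct active lines. There is an index i with
$$|\Delta_Y(X_i,Z)|>K,\tag{2}$$
since otherwise the three points on Y would have diameter at most 2K. By (1), any such index satisfies $p_Z(X_i)=p_Z(Y)$. The three points on Z are distinct, so i is unique.

The other two points on Y are therefore within 2K of each other. Only one pair of the three points can be this close, since their diameter exceeds 4K. Hence i = i(Y) does not depend on Z.

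If i(Y) = i(Z) = i, then $p_Z(X_i)=p_Z(Y)$, which contradicts (2) with Y and Z exchanged. So Y ↦ i(Y) is injective, and there are at most three active lines.

Finally, let Y be active. The term of $c_Y$ belonging to the close pair vanishes. Hence $c_Y=\psi(u)-\psi(v)$ with 0 < |u − v| ≤ 2K. Distinct points of the support of ψ are at least L apart, so $|c_Y|\le1$. ∎

*Proof of Theorem 2.1.* Put φ(a) = Φ(Y₀, aY₀). Lemma 2.3, applied to Y₀, aY₀ and abY₀, gives D(φ) ≤ 3.

Suppose gY₀ ≠ Y₀, and put s = gtg⁻¹. Let u₁, u₂, … be the sequence of period six that begins
$$s,\ t,\ s^{-2},\ t,\ s,\ t^{-2}.$$
Let $B_i=Y_0$ for even i and $B_i=gY_0$ for odd i. Then $u_i$ translates $B_i$ by $k_iL$, where $k_i\in\{1,-2\}$. In particular $\psi(k_iL)=1$.

Put $v_0=1$, $v_i=u_1\cdots u_i$ and $Y_i=v_iB_i$. For i ≥ 1,
$$(Y_{i-1},Y_i,Y_{i+1})=v_{i-1}(B_{i-1},\,B_i,\,u_iB_{i-1}).$$
Hence consecutive lines are distinct, and $\Delta_{Y_i}(Y_{i-1},Y_{i+1})=k_iL$.

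We claim that $Y_i\ne Y_0$ and $p_{Y_i}(Y_0)=p_{Y_i}(Y_{i-1})$ for all i ≥ 1. This is clear for i = 1. If it holds for i, then $\Delta_{Y_i}(Y_0,Y_{i+1})=k_iL$. So $Y_{i+1}\ne Y_0$, and (1) gives the claim for i + 1.

Lemma 2.2 now yields
$$\Phi(Y_0,Y_{i+1})=\Phi(Y_0,Y_i)+1+\Phi(Y_i,Y_{i+1})\qquad(i\ge1).$$
For i ≥ 0 we have $\Phi(Y_i,Y_{i+1})=(-1)^i\Phi(Y_0,gY_0)$, so these terms cancel in pairs. Therefore
$$\varphi(w(s,t)^n)=\Phi(Y_0,Y_{6n})=6n-1.\qquad∎$$

## 3. The class

The ℓ¹-homology of a group is computed from the ℓ¹-completion of the bar complex, in which ∂[g|h] = [h] − [gh] + [g]. For an aspherical countable CW complex it agrees naturally and isometrically with that of the fundamental group [L].

Let F be free on x and y, and let c = [x,y]. Choose a finite 2-chain z with ∂z = [c]. Following Mitsumatsu [M], form the ℓ¹-cycle
$$z-\sum_{k\ge0}2^{-k-1}\,[\,c^{2^k}\,|\,c^{2^k}\,].\tag{3}$$
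For a, b ∈ G, let τ(a,b) be the class of its image under x ↦ a, y ↦ b. Geometrically, this is a punctured torus whose boundary has been filled by an ℓ¹-chain.

A quasimorphism φ on G defines a bounded cocycle δφ of norm D(φ). Evaluating it on the image of (3) gives a telescoping sum, and we obtain
$$\langle\delta\varphi,\tau(a,b)\rangle=\bar\varphi([a,b]).\tag{4}$$
We also have
$$\|\tau(a,b)\|\le2.\tag{5}$$
It suffices to prove this in F. Every bounded 2-cocycle on F has the form δφ, and
$$|\bar\varphi([x,y])|\le D(\bar\varphi)\le2D(\varphi)$$
by [C, Lemmas 2.24 and 2.58]. So (5) follows from (4) and the Hahn–Banach theorem.

Now fix t ∈ G, a nonempty countable subset P ⊂ G, and weights $\varepsilon_g>0$ for g ∈ P with sum 1. Define
$$\tau_g=\tau\big(gtg^{-1}t^{-1},\ t^2gt^{-1}g^{-1}t^{-1}\big),\qquad\alpha(t,P)=\tfrac12\sum_{g\in P}\varepsilon_g\tau_g.$$
The series converges at the level of chains, since all the $\tau_g$ are represented by images of the cycle (3). The commutator of the two entries of $\tau_g$ is w(gtg⁻¹, t).

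Call a homomorphism f: G → H *tight for (t,P)* if H has a line system, with some constant θ, containing a line Y such that:

* f(t) preserves Y and translates it by more than 44θ;
* f(g)Y ≠ Y for every g ∈ P.

Actions can be pulled back, so if a composite ρ∘f is tight, then f is tight.

**Proposition 3.1.** *Let α = α(t,P), and let f: G → H be a homomorphism.*

1. *If f is tight, then $\|f_*\alpha\|=\|\alpha\|=1$, and $\|f_*\tau_g\|=\|\tau_g\|=2$ for all g ∈ P.*
2. *If f kills some g ∈ P, then $f_*\tau_g=0$ and $\|f_*\alpha\|\le1-\varepsilon_g$.*

*Part (2) also holds for a map from an aspherical manifold with fundamental group G to any topological space.*

*Proof.* The upper bounds in (1) follow from (5). Theorem 2.1 and (4) give a cocycle on H of norm at most 3 that takes the value 6 on every $f_*\tau_g$. It takes the value 3 on $f_*\alpha$. This gives the lower bounds.

If f kills g, it kills both entries of $\tau_g$. So $f_*\tau_g$ factors through the trivial group and vanishes. Apply (5) to the remaining terms. For spaces, $\tau_g$ comes from a wedge of two circles on which f is null-homotopic, and the same argument applies. ∎

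## 4. Acylindrically hyperbolic groups and their overgroups

Let A be a countable acylindrically hyperbolic group. It acts acylindrically and non-elementarily on a hyperbolic Cayley graph 𝒳 [O, Theorem 1.2]. For a loxodromic element h, the subgroup
$$E(h)=\{a\in A:\ ah^na^{-1}=h^{\pm n}\text{ for some }n\ge1\}$$
is virtually cyclic [DGO, Lemma 6.5 and Corollary 6.6]. Call h *chiral* if no positive power of h is conjugate to its inverse. We use three further known facts.

* Chiral loxodromic elements exist [DGO, Lemma 6.18].
* Every infinite normal subgroup acts non-elementarily on 𝒳 [O, Lemma 7.1]. In particular, it is not contained in E(h).
* For x ∈ 𝒳, the sets Bx, indexed by the cosets B ∈ A/E(h), satisfy (P0)–(P2) for nearest point projection, with some constant [BBF, Theorem H], [DGO, §4.5].

**Lemma 4.1.** *If h is chiral and loxodromic, then A has a line system containing a line with stabilizer E(h), which h translates by 1.*

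*Proof.* Write E = E(h). By chirality, some positive power of h generates a central subgroup of finite index in E. The transfer gives a homomorphism ν: E → ℝ with ν(h) = 1, finite kernel and discrete image.

Form the quotient of A×ℝ by the relation (ae, r) ∼ (a, r + ν(e)), for e ∈ E. It is a disjoint union of oriented lines $Y_B$, one for each coset B, and A acts on it on the left. The line $Y_E$ has the required properties.

Give each coset the left translate of a word metric on E. The maps B → Bx, b ↦ bx, and $B\to Y_B$, b ↦ [b,0], are quasi-isometries with constants independent of B. Let $\pi_{Y_B}(Y_{B'})$ consist of the points [b,0], for b ∈ B, such that bx lies in the projection of B′x to Bx. These sets are equivariant. The uniform quasi-isometries transfer (P0)–(P2), with a larger constant. ∎

*Proof of Theorem C(1).* Choose a chiral loxodromic h ∈ G, and let θ be the constant from Lemma 4.1. Take $t=h^L$ with L > 44θ, and P = G∖E(h). The identity of G is tight, and every infinite normal subgroup meets P. Apply Proposition 3.1. ∎

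The element w(gtg⁻¹, t) lies in the normal closure of g. So this argument also recovers the following fact (compare [FW]).

(∗) *For every infinite normal subgroup of A, some homogeneous quasimorphism on A is nonzero on that subgroup.*

A group can have infinitely many overgroups of bounded index, as surface groups do. We treat them simultaneously by mapping them to finitely many automorphism groups. Automorphism groups are used to construct invariant quasimorphisms in [FW].

**Proposition 4.2.** *Let Γ be a non-elementary word-hyperbolic group with no nontrivial finite normal subgroup, and let d ≥ 1. There are t ∈ Γ and P ⊂ Γ such that:*

* *P meets every nontrivial normal subgroup of Γ;*
* *every inclusion Γ ≤ Γ′ of index at most d is tight for (t,P).*

*Proof.* Let S₁, …, Sₘ be the normal subgroups of Γ of index at most d!. Put $A_j=\operatorname{Aut}(S_j)$, and let $\rho_j:\Gamma\to A_j$ be given by conjugation. Its kernel is the centralizer of $S_j$, which is finite and normal. So $\rho_j$ is injective.

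The automorphism group of a non-elementary hyperbolic group is acylindrically hyperbolic [Ge, GH]. Fix a graph $\mathcal X_j$ for $A_j$ as above. The subgroup $\rho_j(S_j)$ is infinite and normal in $A_j$, so Γ acts non-elementarily on $\mathcal X_j$. By (∗), there is a nonzero homogeneous quasimorphism $q_j$ on Γ that is pulled back from $A_j$.

*Step 1: there is u ∈ Γ with $|q_j(u)|>D(q_j)$ for all j.* Choose $g_j$ with $q_j(g_j)\ne0$. The linear forms $(n_i)\mapsto\sum_i n_iq_j(g_i)$ are nonzero, so some integer vector $(n_i)$ lies in none of their kernels. Take $u=g_1^{rn_1}\cdots g_m^{rn_m}$ with r large.

*Step 2: there is v ∈ Γ such that $v,vu,\dots,vu^m$ are loxodromic on every $\mathcal X_j$.* Let μ be a probability measure on Γ with finite symmetric generating support containing $1,u,\dots,u^m$. Let $x_n$ be the associated random walk. By [MT, Theorem 1.4], the probability that $x_n$ is not loxodromic on $\mathcal X_j$ tends to zero. For 0 ≤ k ≤ m,
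$$\mu(u^k)\,\mathbb P(x_nu^k\text{ is not loxodromic})\le\mathbb P(x_{n+1}\text{ is not loxodromic}).$$
Hence $v=x_n$ works with probability tending to 1.

*Step 3: the choice of t and P.* By Step 1, each $q_j$ vanishes on at most one of the m + 1 elements $vu^k$. So one of them, h, satisfies $q_j(h)\ne0$ for all j. Homogeneous quasimorphisms are conjugation invariant, so each $\rho_j(h)$ is chiral in $A_j$.

Lemma 4.1 gives line systems for the $A_j$, with constants $\theta_j$. Put $t=h^L$ with $L>44\max_j\theta_j$, and P = Γ∖E(h). Every nontrivial normal subgroup of Γ is infinite, so it meets P. Since $\rho_j$ is injective, $\rho_j^{-1}(E(\rho_j(h)))=E(h)$. Thus every $\rho_j$ is tight.

If [Γ′:Γ] ≤ d, the normal core of Γ in Γ′ is one of the $S_j$. Conjugation then extends $\rho_j$ to Γ′. So the inclusion is tight. ∎

Theorem C(2) follows from Propositions 4.2 and 3.1.

*Proof of Corollary D.* The group G = π₁M is torsion-free, and degree one maps are π₁-surjective. So (1) follows from Theorem C(1).

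For (2), a map f is π₁-injective exactly when it lifts to a homotopy equivalence onto a cover of N. That cover has nonzero n-th homology, so it is finite. By Theorem C(2), it suffices to bound the index of G in H = π₁N in terms of M alone.

If χ(M) ≠ 0, the index divides χ(M). This includes the case n = 2.

Suppose M is negatively curved and locally symmetric, with n ≥ 3. Apply Mostow rigidity to the conjugation action of H on the normal core of G. This extends the action of G on $\widetilde M$ to an isometric action of H. Its kernel is finite, hence trivial. So H is a lattice of covolume vol(M)/[H:G]. The Kazhdan–Margulis lower bound on covolumes bounds the index. ∎

## 5. Proof of Theorem A

For non-geometric manifolds we use a lemma whose constants do not depend on the group.

**Lemma 5.1.** *Let a torsion-free group H act on a simplicial tree so that no nontrivial element fixes pointwise a segment of length greater than 4. Let h ∈ H be hyperbolic, with axis Y₀ and translation length λ. Then the translates of Y₀, with nearest point projections, form a line system with θ = 3(λ+4). The element $h^{700}$ translates Y₀ by more than 44θ.*

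*Proof.* An element reversing Y₀ would have its square fixing Y₀ pointwise, so it would have order two. Hence orienting Y₀ in the direction of h orients its translates equivariantly.

Suppose aY₀ and Y₀ share a segment of length greater than λ + 4. For one choice of sign, $h^{-1}ah^{\pm1}a^{-1}$ fixes a segment of length greater than 4. It is then trivial, so aY₀ = Y₀. Thus the projection of one line to a different line has diameter at most λ + 4. This gives (P0).

Suppose $d_Y(X,Z)>\theta$. Then $\pi_Y(X)$ and $\pi_Y(Z)$ are separated by a segment $J_Y\subset Y$ of length greater than λ + 4. Every path from X to Z contains $J_Y$. So X and Z are disjoint, and $J_Y$ lies in the shortest segment joining them.

It follows that $\pi_X(Z)=\pi_X(J_Y)\subset\pi_X(Y)$, which gives (P1). The segment $J_Y$ determines Y, and the shortest segment from X to Z has finitely many simplicial subsegments. This gives (P2).

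Finally λ ≥ 1, so 44θ ≤ 660λ. ∎

Let G = π₁M. If M is Seifert fibered, let C be the infinite cyclic normal subgroup generated by a regular fiber. Otherwise let C = 1. We construct (t,P) so that:

* **(a)** every covering from M to a closed orientable 3-manifold induces a tight homomorphism;
* **(b)** every normal subgroup of G disjoint from P is contained in C.

By geometrization, one of the following three cases holds.

**M is hyperbolic.** As in the proof of Corollary D, the degrees of coverings M → N are bounded by some d. Apply Proposition 4.2 to G and d.

**M is Seifert fibered over a hyperbolic 2-orbifold.** The group Γ = G/C is a cocompact lattice in Isom(ℍ²). It is non-elementary hyperbolic and has no nontrivial finite normal subgroup.

If M covers N, then N is Seifert fibered of the same type. Let $C_N$ be its fiber subgroup, and put $\Gamma_N=\pi_1N/C_N$. Lattices in Isom(ℍ²) have no nontrivial cyclic normal subgroup, so $C_N\cap G=C$. Hence Γ embeds in $\Gamma_N$ with finite index. Every hyperbolic 2-orbifold has area at least π/42, so by Gauss–Bonnet this index is bounded by some d depending only on M.

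Apply Proposition 4.2 to Γ and d, obtaining $(\bar t,\bar P)$. Let t be a lift of $\bar t$, and let P be the full preimage of $\bar P$. Then (b) holds. The composite $G\to\pi_1N\to\Gamma_N$ is tight, which gives (a).

**M is not geometric.** Consider the geometric decomposition of M along tori and Klein bottles. Let T be the tree dual to its lift to the universal cover. Choose h ∈ G hyperbolic on T, with axis Y₀, and put
$$t=h^{700},\qquad P=\{g\in G:\ gY_0\ne Y_0\}.$$

If M covers N, then N is not geometric, and its geometric decomposition lifts to that of M up to isotopy [NS, §4], [AFW, §1.9]. So the action of G on T extends to π₁N.

The JSJ tree of N is obtained from T by subdividing the edges that correspond to Klein bottles of N. The action on the JSJ tree is 4-acylindrical [WZ, Lemma 2.4], and π₁N is torsion-free. So Lemma 5.1 applies to the action of π₁N on T, and gives (a).

The stabilizer of Y₀ in G acts faithfully on Y₀ by translations, so it is infinite cyclic. A nontrivial normal subgroup contained in it would have Y₀ as its unique invariant line. Then G would preserve Y₀ and be cyclic, which is false. This proves (b).

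**Conclusion of the proof.** Put $\alpha_M=\alpha(t,P)$. By (a) and Proposition 3.1(1), it has norm 1, and every map homotopic to a covering preserves its norm.

Conversely, let f be a map from M to any space, with $\|f_*\alpha_M\|=1$. By Proposition 3.1(2) and (b), the kernel Q of the induced map on π₁ lies in C. This proves the last assertion of the theorem.

Now suppose the target N is a closed orientable irreducible 3-manifold. The group G/Q is infinite, so N is aspherical and π₁N is torsion-free.

Suppose Q ≠ 1. The finite group C/Q embeds in π₁N, so Q = C. Then G/C is torsion-free, so M has no singular fibers and is a circle bundle. Moreover f factors up to homotopy through the base surface, so deg f = 0. This is excluded in both (1) and (2).

Thus f is π₁-injective, and it lifts to a homotopy equivalence onto a finite cover of N. A homotopy equivalence of closed orientable aspherical 3-manifolds is homotopic to a homeomorphism [AFW, §2.1]. So f is homotopic to a covering. ∎

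## 6. Proof of Theorem B

Let G be the fundamental group of a closed orientable hyperbolic 3-manifold. The next lemma uses the standard limiting argument of Bestvina and Paulin [B, P].

**Lemma 6.1.** *Let R be the intersection of the kernels of all non-injective homomorphisms from G to fundamental groups of closed orientable irreducible 3-manifolds. Then R ≠ 1.*

*Proof.* Suppose R = 1, and enumerate G∖{1} as g₁, g₂, …. Two normal subgroups with trivial intersection commute. In G, centralizers of nontrivial elements are cyclic, and there is no nontrivial cyclic normal subgroup. So finitely many nontrivial normal subgroups always intersect nontrivially.

Choose a nontrivial element lying in the normal closure of each of g₁, …, gₙ. Some non-injective homomorphism $f_n:G\to\pi_1N_n$ does not kill it, and hence kills none of g₁, …, gₙ. The sequence $(f_n)$ is *stably injective*: each nontrivial element lies in only finitely many kernels.

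Consider the fundamental groups of closed spherical, Euclidean, Nil and Sol manifolds, the Klein bottle group, and the elementary discrete subgroups of PSL₂(ℂ). Each has a metabelian subgroup of universally bounded index, so they all satisfy one nontrivial group law. Since G contains a nonabelian free group, only finitely many terms of a stably injective sequence have image in such a group.

For an action of G on a metric space, define the displacement to be $\inf_x\max_s d(x,sx)$, where s runs over a fixed finite generating set.

*Claim.* Consider a stably injective sequence of homomorphisms from G, with displacements $r_n$.

(i) If the targets are groups of non-geometric closed orientable irreducible 3-manifolds, acting on their JSJ trees, then G fixes a vertex for all large n.

(ii) If the targets are discrete subgroups of PSL₂(ℂ), acting on ℍ³, then $(r_n)$ is bounded.

Otherwise, pass to a subsequence with $r_n>0$ in case (i), or with $r_n\to\infty$ in case (ii). Rescale by $1/r_n$, and take an ultralimit based at points of almost minimal displacement. This gives an action of G on an ℝ-tree without a global fixed point.

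Suppose a and b fix a nondegenerate arc of the limit tree. In the original spaces, this arc is approximated by segments of length comparable to $r_n$, whose endpoints a and b move by $o(r_n)$.

In case (i), if the $r_n$ are bounded along the ultrafilter, the images of a and b fix a common edge, so they commute. If the $r_n$ tend to infinity, the image of [a,b] fixes a long segment, so it is trivial by acylindricity. Either way, [a,b] = 1 by stable injectivity.

In case (ii), geodesics converge exponentially. So on the middle third of the segment, a and b act as translations by $o(r_n)$, up to an error o(1). Hence [a,b] moves the midpoint by o(1). By the Margulis lemma, the images of finitely many such commutators generate an elementary group for almost all n. By stable injectivity, the commutator subgroup of the arc stabilizer satisfies the law above.

In both cases the arc stabilizers contain no nonabelian free group, so they are cyclic. A torsion-free hyperbolic group with such an action splits over a cyclic, possibly trivial, subgroup [BeF]. The group of a closed aspherical 3-manifold does not. This proves the claim.

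By (i), for large n the image $f_n(G)$ lies in the group of a hyperbolic piece, or of a Seifert piece with hyperbolic base. The piece may be all of $N_n$.

In the Seifert case, compose with the quotient by the fiber subgroup, and embed Isom(ℍ²) in PSL₂(ℂ). In both cases we obtain non-injective representations $\rho_n:G\to PSL_2(\mathbb C)$ with discrete image.

They are still stably injective. Indeed, given g ≠ 1, choose a conjugate g′ that does not commute with g. If $f_n([g,g'])\ne1$, then $f_n(g)$ does not lie in the cyclic normal fiber subgroup.

By (ii), after conjugating and passing to a subsequence, $\rho_n$ converges to a representation ρ. The images of the $\rho_n$ are eventually non-elementary. By Jørgensen and Klein [JK], ρ has discrete image, and each element of ker ρ lies in $\ker\rho_n$ for large n. Hence ρ is faithful.

Since H₃(G) ≠ 0, the discrete group ρ(G) is cocompact. By Weil's local rigidity theorem, $\rho_n$ is conjugate to ρ for large n. This contradicts the non-injectivity of $\rho_n$. ∎

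To prove Theorem B, take (t,P) from the hyperbolic case of §5. By Lemma 6.1 and property (b), there is g ∈ R∩P. Let a and b be the two entries of $\tau_g$.

If f is homotopic to a covering, the induced homomorphism is tight, so $\|f_*\tau_g\|=\|\tau_g\|=2$. Otherwise f is not π₁-injective, by the last paragraph of §5. It therefore kills g, and $f_*\tau_g=0$ by Proposition 3.1(2). ∎

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015.

[B] M. Bestvina, Degenerations of the hyperbolic space, *Duke Math. J.* 56 (1988).

[BBF] M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, *Publ. Math. IHÉS* 122 (2015).

[BBFS] M. Bestvina, K. Bromberg, K. Fujiwara, A. Sisto, Acylindrical actions on projection complexes, *Enseign. Math.* 65 (2019). Numbering as in arXiv:1711.08722.

[BeF] M. Bestvina, M. Feighn, Stable actions of groups on real trees, *Invent. Math.* 121 (1995).

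[BoF] M. Boileau, S. Friedl, Epimorphisms of 3-manifold groups, arXiv:1602.06779.

[C] D. Calegari, *scl*, MSJ Memoirs 20, 2009.

[CF] D. Calegari, K. Fujiwara, Stable commutator length in word-hyperbolic groups, *Groups Geom. Dyn.* 4 (2010).

[DGO] F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, *Mem. Amer. Math. Soc.* 245 (2017).

[D1] P. Derbez, Bounded cohomology and l₁-homology of three-manifolds, arXiv:0809.4446.

[D2] P. Derbez, Local rigidity of aspherical three-manifolds, *Ann. Inst. Fourier* 62 (2012), 393–416.

[D3] P. Derbez, Topological rigidity and Gromov simplicial volume, *Comment. Math. Helv.* 85 (2010), 1–37.

[FW] F. Fournier-Facio, R. Wade, Aut-invariant quasimorphisms on groups, *Trans. Amer. Math. Soc.* 376 (2023).

[Ge] A. Genevois, Negative curvature in automorphism groups of one-ended hyperbolic groups, arXiv:1810.10240.

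[GH] A. Genevois, C. Horbez, Acylindrical hyperbolicity of automorphism groups of infinitely ended groups, *J. Topol.* 14 (2021).

[HO] M. Hull, D. Osin, Induced quasicocycles on groups with hyperbolically embedded subgroups, *Algebr. Geom. Topol.* 13 (2013).

[JK] T. Jørgensen, P. Klein, Algebraic convergence of finitely generated Kleinian groups, *Quart. J. Math.* 33 (1982).

[L] C. Löh, Isomorphisms in ℓ¹-homology, *Münster J. Math.* 1 (2008).

[MT] J. Maher, G. Tiozzo, Random walks on weakly hyperbolic groups, *J. Reine Angew. Math.* 742 (2018).

[M] Y. Mitsumatsu, Bounded cohomology and ℓ¹-homology of surfaces, *Topology* 23 (1984).

[NS] W. Neumann, G. Swarup, Canonical decompositions of 3-manifolds, *Geom. Topol.* 1 (1997).

[O] D. Osin, Acylindrically hyperbolic groups, *Trans. Amer. Math. Soc.* 368 (2016).

[P] F. Paulin, Topologie de Gromov équivariante, structures hyperboliques et arbres réels, *Invent. Math.* 94 (1988).

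[R] P. Rolli, Split quasicocycles, arXiv:1305.0095.

[S] T. Soma, A rigidity theorem for Haken manifolds, *Math. Proc. Cambridge Philos. Soc.* 118 (1995).

[T] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1979.

[WZ] H. Wilton, P. Zalesskii, Profinite properties of graph manifolds, *Geom. Dedicata* 147 (2010).
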